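\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\di}{div}

\title{A short proof of existence and concentration of ground states\\ in stationary Mean-Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cesaroni and Cirant proved that ergodic Mean-Field Games systems on $\R^N$ with a confining potential and a subcritical aggregating coupling have classical solutions of least energy. They also showed that, as the viscosity vanishes, these solutions concentrate at the flattest minima of the potential, with a potential-free ground state as limit profile. We give a short proof of all these results. Existence follows by truncating the coupling at a height tied to the potential, since a local estimate shows that the truncation is never active. In the limit, one comparison of energies shows that no mass is lost, that the potential disappears, and that the profile is a minimizer. Apart from the direct method, we rely only on linear elliptic theory.

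\medskip
\noindent{\footnotesize\textbf{AMS Subject Classification.} 35J50, 35J47, 35B25, 49N80.}
\end{abstract}

\tableofcontents

\section{Introduction}

Given $\eps>0$ and $M>0$, we study the system
\begin{equation}\label{mfg}
\begin{cases}
-\eps\Delta u+H(\nabla u)+\lambda=f(m)+V(x)\\
-\eps\Delta m-\di(m\nabla H(\nabla u))=0 & \text{in }\R^N,\\
m\ge0,\quad \int_{\R^N}m=M,
\end{cases}
\end{equation}
in the unknowns $(u,m,\lambda)$. As in \cite{CC}, a solution is called \emph{classical} if $u\in C^2(\R^N)$ and $m\in W^{1,p}(\R^N)$ for all $1<p<\infty$. Our purpose is to give a simpler proof of the three main theorems of Cesaroni and Cirant \cite{CC}, on the existence of ground states and on their behavior as $\eps\to0$.

We take $H\in C^1(\R^N)$ strictly convex, $f:[0,\infty)\to\R$ locally Lipschitz and $V$ locally H\"older continuous. For some $\gamma>1$ and positive constants $C_H,C_f,C_V,K,b$ we require
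\begin{gather}
C_H|p|^\gamma-K\le H(p)\le C_H|p|^\gamma,\label{H}\\
|f(m)+C_fm^\alpha|\le K,\qquad 0<\alpha<\gamma'/N,\qquad \gamma'=\gamma/(\gamma-1),\label{f}\\
C_V^{-1}(\max\{|x|-C_V,0\})^b\le V(x)\le C_V(1+|x|)^b.\label{V}
\end{gather}
These are the hypotheses of \cite{CC}, without some further conditions on the derivatives of $H$ that we do not need.

System \eqref{mfg} describes long-run equilibria of a large population of identical agents, in the theory founded by Lasry and Lions \cite{LL07} and Huang, Malham\'e and Caines \cite{HMC}. Each agent controls the drift of a diffusion. The potential keeps the agents from spreading to infinity, and the coupling rewards them for gathering. On the torus, couplings of this kind were treated by Cirant \cite{C16}. The whole-space analysis of \cite{CC} has since been carried over to Choquard couplings \cite{Ber}, to the critical exponent $\alpha=\gamma'/N$ \cite{CKWZ} and to supercritical exponents \cite{KTZ}.

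The problem is variational. Let $L$ be the Legendre transform of $H$, let $F(m)=\int_0^mf$, and set
\begin{equation}\label{energy}
\cI(m,w)=\int_{\R^N}mL\Big(-\frac wm\Big)dx,\qquad
\cE(m,w)=\cI(m,w)+\int_{\R^N}Vm+F(m)\,dx.
\end{equation}
Here $mL(-w/m)$ stands for $\sup_p\{-p\cdot w-mH(p)\}$, a nonnegative, convex and lower semicontinuous function on $[0,\infty)\times\R^N$. We put $\cE=+\infty$ if $\cI(m,w)+\int Vm=+\infty$. The constraint set is
\[
\cK_{\eps,M}=\Big\{(m,w)\in L^1(\R^N)\times L^1(\R^N;\R^N):\ m\ge0,\ \int m=M,\ \eps\Delta m=\di w\text{ in }\mathcal D'(\R^N)\Big\}.
\]
In \cite{CC} competitors must also satisfy $m\in L^q$ for a certain $q>1$. Our minimizers are bounded, so they are minimizers in that smaller class too.

\begin{theorem}\label{thm1}
Assume \eqref{H}--\eqref{V}. For each $\eps>0$, system \eqref{mfg} has a classical solution $(u_\eps,m_\eps,\lambda_\eps)$ such that $(m_\eps,-m_\eps\nabla H(\nabla u_\eps))$ minimizes $\cE$ in $\cK_{\eps,M}$.
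\end{theorem}

The wider growth conditions mentioned in \cite{CC} after this statement are covered in Remark~\ref{general}.

The proof in \cite{CC} bounds $\cE$ from below by a Gagliardo--Nirenberg inequality, mollifies the coupling, and recovers $u$ from a min-max theorem. The mollification is then removed by means of a global $L^\infty$ bound on $m$, which takes a five-step blow-up argument because $V$ is unbounded. In \cite{CKWZ,KTZ} the $L^\infty$ bound rests on maximal regularity for Hamilton--Jacobi equations. We instead truncate $f$ at height $T+V(x)/2$, in the spirit of the penalization of del Pino and Felmer \cite{dPF}. The truncated energy is obviously coercive, and local estimates give
\[
m(x)\le C\,(T+V(x))^{N/\gamma'}
\]
for its minimizers. Since $\alpha N/\gamma'<1$, the truncation is inactive once $T$ is large. No limit of approximate solutions of the nonlinear system has to be taken.

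To describe the limit $\eps\to0$, let $(u_\eps,m_\eps,\lambda_\eps)$ be any solutions as in Theorem \ref{thm1}. We shall see that $u_\eps$ has a minimum point $x_\eps$. Define
\begin{equation}\label{scales}
\ell=\eps^{\frac{\gamma'}{\gamma'-\alpha N}},\qquad s=\ell^{\alpha N},
\end{equation}
\begin{equation}\label{bar}
\bar m_\eps(y)=\ell^Nm_\eps(x_\eps+\ell y),\qquad
\bar u_\eps(y)=\frac{s^{1/\gamma}}{\ell}\big(u_\eps(x_\eps+\ell y)-u_\eps(x_\eps)\big),\qquad
\bar\lambda_\eps=s\lambda_\eps.
\end{equation}
Every sequence $\eps\to0$ has a subsequence along which the next two theorems hold.

\begin{theorem}\label{thm2}
For every $\eta>0$ there is $R>0$ such that
\[
\int_{|x-x_\eps|\le R\ell}m_\eps\,dx\ge M-\eta\qquad\text{for all small }\eps.
\]
The points $x_\eps$ converge to a point $\bar x$ with $V(\bar x)=\min V$. Suppose further that
\begin{equation}\label{poly}
V(x)=V_0(x)\prod_{j=1}^n|x-z_j|^{b_j},\qquad C_V^{-1}\le V_0\le C_V,
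\end{equation}
with distinct points $z_j$ and exponents $b_j>0$. Then $\bar x=z_i$ for an index $i$ with $b_i=\max_jb_j$.
\end{theorem}

\begin{theorem}\label{thm3}
We have $\bar\lambda_\eps\to\bar\lambda$, $\bar u_\eps\to\bar u$ in $C^1_\loc(\R^N)$, and $\bar m_\eps\to\bar m$ in $L^p(\R^N)$ for $1\le p\le\infty$, where $(\bar u,\bar m,\bar\lambda)$ is a classical solution of
\begin{equation}\label{limit}
\begin{cases}
-\Delta u+C_H|\nabla u|^\gamma+\lambda=-C_fm^\alpha\\
-\Delta m-C_H\gamma\di(m|\nabla u|^{\gamma-2}\nabla u)=0\\
\int_{\R^N}m=M.
\end{cases}
\end{equation}
Moreover $\bar u$ is Lipschitz on $\R^N$, and $0<\bar m\le c_1e^{-c_2|y|}$ for some $c_1,c_2>0$. With $\bar w=-C_H\gamma\bar m|\nabla\bar u|^{\gamma-2}\nabla\bar u$, the pair $(\bar m,\bar w)$ attains
\begin{equation}\label{e0}
e_0=\inf\Big\{\cE_0(m,w):\ (m,w)\in\cK_{1,M},\ \int|y|^bm<\infty\Big\},
\end{equation}
where, with $C_L=(\gamma C_H)^{1-\gamma'}/\gamma'$ and the same convention as for $\cE$,
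\[
\cE_0(m,w)=\int_{\R^N}C_L\frac{|w|^{\gamma'}}{m^{\gamma'-1}}-\frac{C_f}{1+\alpha}m^{1+\alpha}\,dy.
\]
\end{theorem}

The arXiv version of \cite{CC} writes $V(\bar x)=0$, which presupposes $\min V=0$, and omits the factor $C_f$ from $\cE_0$.

The main issue in these two theorems is that $\bar m$ might have mass $a<M$. In \cite{CC} this is excluded by concentration-compactness \cite{Lions}, which requires a delicate splitting of $\cI$. For homogeneous Hamiltonians and power couplings, \cite{CKWZ,KTZ} use Pohozaev identities instead. We need neither. We use $\frac Ma(\bar m,\bar w)$ as a competitor and express both sides of the resulting inequality through the ergodic constant $\bar\lambda$. Young's inequality then forces $a=M$; see Theorem \ref{mass}. The argument is suggested by the duality between Gagliardo--Nirenberg inequalities and Keller's problem for the lowest Schr\"odinger eigenvalue \cite{Kel,CFL}. Finally, we locate $\bar x$ by comparing $m_\eps$ with its own translates, so the auxiliary potential-free minimizers of \cite{CC} are not required.

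Several ingredients are known, and are proved here in the form we need. The gradient bound of Lemma \ref{grad} goes back to Lasry and Lions \cite{LL89}; our proof uses a rescaling device of the kind found in \cite{PQS}. For the ergodic problem and the growth of its solutions see \cite{Ich,BM}; we locate the minimum of $u$ as in \cite{BM}. Functions of $u$ serve as Lyapunov functions in \cite{Ich,CC}; see also \cite{MPR}. The linearization around a minimizer follows \cite{BC,CC}. The scaling \eqref{bar}, the choice of $x_\eps$ and the use of translated competitors come from \cite{CC}, and \cite{GS} is an earlier instance of selection of the flattest minima. The fact that the coupling is negligible against the potential at infinity also appears in \cite{KTZ}, where it is obtained by blow-up.

\subsection*{Notation}
Integrals with no domain indicated are over $\R^N$, and $B_r=B_r(0)$. The letters $C,c$ denote positive constants that may change from line to line. We write $\cW$ for the set of $u\in C^1(\R^N)$ with $\Delta u\in L^\infty_\loc$. Such functions lie in $W^{2,p}_\loc$ for all $p<\infty$. We use freely the $W^{2,p}$ and Schauder estimates and the strong maximum principle for $W^{2,p}$ functions \cite{GT}.

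\section{Preliminary estimates}\label{prelim}

Until Section \ref{rescaling} the viscosity equals one. We fix $C_0\ge1$ and allow any convex $H\in C^1(\R^N)$ with
\begin{equation}\label{H0}
C_0^{-1}|p|^\gamma-C_0\le H(p)\le C_0|p|^\gamma.
\end{equation}
Then $H(0)\le0$, $|\nabla H(p)|^{\gamma'}\le C(1+|p|^\gamma)$ and $c|q|^{\gamma'}\le L(q)\le C(1+|q|^{\gamma'})$. Growth at infinity is measured by the weight
\begin{equation}\label{weight}
\Lambda(x)=(1+\sigma|x|)^b,\quad 0\le\sigma\le C_0,\qquad\text{which satisfies}\quad \Lambda(x+y)\le\Lambda(x)\Lambda(y).
\end{equation}
In particular $\Lambda$ varies by a bounded factor on balls of radius $2$. Unless stated otherwise, constants depend only on $N,\gamma,\alpha,b,M,C_0$, and \emph{not on $\sigma$}. We consider solutions $u\in\cW$, $0\le m\in L^1_\loc$ of
\begin{equation}\label{sys}
-\Delta u+H(\nabla u)=h,\qquad -\Delta m-\di(m\nabla H(\nabla u))=0,
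\end{equation}
with $h\in L^\infty_\loc$.

The following form of the maximum principle will be used twice. Suppose that $u\in\cW$, $\psi\in C^2$, and $u-\psi$ has a local minimum at $z$. Then, for $k\in\R$,
\begin{equation}\label{touch}
-\Delta u+H(\nabla u)\ge k\ \text{ a.e.\ near }z\quad\Longrightarrow\quad -\Delta\psi(z)+H(\nabla\psi(z))\ge k.
\end{equation}
Indeed $\nabla u(z)=\nabla\psi(z)$, so otherwise $u-\psi$ would be strictly superharmonic near $z$.

\subsection{Local estimates}

\begin{lemma}\label{grad}
If $u\in\cW$, $A\ge1$ and $|-\Delta u+H(\nabla u)|\le A$ in $B_1(x)$, then $|\nabla u(x)|^\gamma\le CA$.
\end{lemma}

\begin{proof}
If not, there are $H_n,u_n,A_n$ satisfying the hypotheses at $x=0$ with $|\nabla u_n(0)|^\gamma/A_n\to\infty$. Let $x_n$ maximize $(1-|x|)|\nabla u_n(x)|^{\gamma-1}$ in $\overline B_1$, and set
\[
G_n=|\nabla u_n(x_n)|,\quad r_n=G_n^{1-\gamma},\quad R_n=\frac{1-|x_n|}{r_n},\quad v_n(y)=\frac{u_n(x_n+r_ny)-u_n(x_n)}{r_nG_n}.
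\]
Then $G_n\ge|\nabla u_n(0)|$, $R_n\ge|\nabla u_n(0)|^{\gamma-1}\to\infty$ and $|\nabla v_n(0)|=1$. In $B_{R_n}$,
\[
|\nabla v_n(y)|^{\gamma-1}\le\frac{R_n}{R_n-|y|},\qquad |-\Delta v_n+G_n^{-\gamma}H_n(G_n\nabla v_n)|\le A_nG_n^{-\gamma}\to0.
\]
Along a subsequence the convex functions $G_n^{-\gamma}H_n(G_n\,\cdot)$ converge locally uniformly to a convex $H_\infty\ge C_0^{-1}|\cdot|^\gamma$, and $v_n\to v$ in $C^1_\loc$. The limit satisfies $\Delta v=H_\infty(\nabla v)$ and $|\nabla v|\le1$, and $e=\nabla v(0)$ is a unit vector. As $H_\infty$ is locally Lipschitz, $z=e\cdot\nabla v$ lies in $W^{2,p}_\loc$ for all $p<\infty$ and $|\Delta z|\le C|\nabla z|$. It attains its maximum $1$ at the origin, so $z\equiv1$. Hence $\nabla v\equiv e$ and $0=\Delta v=H_\infty(e)>0$, a contradiction.
\end{proof}

For the Kolmogorov equation we use a classical linear result; see \cite[Chapter 1]{BKRS} and \cite[Theorem 8.20]{GT}. Let $0\le m\in L^1(B_1)$ solve $\Delta m+\di(mB)=0$ in $\mathcal D'(B_1)$, with $B$ bounded. Then
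\begin{equation}\label{kolm}
\|m\|_{W^{1,p}(B_{1/2})}\le C(N,p,\|B\|_\infty)\,\|m\|_{L^1(B_1)},\qquad 1<p<\infty,
\end{equation}
and, by Harnack's inequality, the continuous representative of $m$ is either positive or identically zero.

\begin{corollary}\label{local}
\begin{itemize}
\item[(i)] If $(u,m)$ solves \eqref{sys} in $B_2(x)$ and $|h|\le A$ there, with $A\ge1$, then
\[
m(x)\le CA^{N/\gamma'}\int_{B_1(x)}m.
\]
\item[(ii)] Let $(u_n,m_n)$ solve \eqref{sys} in $B_{R_n}$, $R_n\to\infty$, with data $H_n,h_n$. Suppose that $H_n\to H$ pointwise, all these Hamiltonians being as in \eqref{H0}, that $h_n$ is bounded in $L^\infty_\loc$, that $u_n(0)=0$, and that $\int_{B_{R_n}}m_n$ is bounded. Then along a subsequence $u_n\to u$ in $C^1_\loc$, $m_n\to m$ in $C_\loc$, $h_n\to h$ weakly-$*$ in $L^\infty_\loc$, and $(u,m)$ solves \eqref{sys} in $\R^N$.
\end{itemize}
\end{corollary}

\begin{proof}
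(i) Put $r=A^{-1/\gamma'}$. Lemma \ref{grad} gives $r|\nabla H(\nabla u)|\le C$ in $B_1(x)$. Apply \eqref{kolm} with $p>N$ to $m(x+r\,\cdot)$.

(ii) By Lemma \ref{grad} and \eqref{kolm}, $u_n$ and $m_n$ are locally bounded in $W^{2,p}$ and $W^{1,p}$ respectively. Also $H_n\to H$ and $\nabla H_n\to\nabla H$ locally uniformly, as is always the case for a pointwise convergent sequence of differentiable convex functions with differentiable limit \cite[Theorems 10.8 and 25.7]{Roc}.
\end{proof}

\subsection{The Hamilton--Jacobi--Bellman equation and the action}

\begin{lemma}\label{verif}
Let $u\in\cW$ solve $-\Delta u+H(\nabla u)=h$ in $\R^N$, with $h/\Lambda$ bounded. Let $m\ge0$ and $w\in L^1_\loc$ satisfy $\Delta m=\di w$ and $\int\Lambda m<\infty$. Then
\[
\cI(m,w)+\int hm\ge0,
\]
with equality if and only if $w=-m\nabla H(\nabla u)$.
\end{lemma}

\begin{proof}
Here $C$ may depend on $u$. By Lemma \ref{grad}, $|\nabla u|^\gamma+|\Delta u|\le C\Lambda$, and so $|u|\le C(1+|x|)\Lambda^{1/\gamma}$. In particular $\cI(m,w)<\infty$ when $w=-m\nabla H(\nabla u)$. We may therefore assume $\cI(m,w)<\infty$, and then $|w|\Lambda^{1/\gamma}\le m|w/m|^{\gamma'}+\Lambda m$ is integrable.

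By mollification, $\Delta m=\di w$ can be tested with any compactly supported function in $\cW$. Use $\zeta(x/R)u(x)$, where $\zeta\in C_c^\infty(B_2)$ equals $1$ on $B_1$. The terms containing derivatives of $\zeta$ are at most $C\int_{|x|>R}(m+|w|)\Lambda^{1/\gamma}$, which tends to $0$ as $R\to\infty$. Thus $\int m\Delta u+w\cdot\nabla u=0$, and
\[
\cI(m,w)+\int hm=\int mL\Big(-\frac wm\Big)+mH(\nabla u)+w\cdot\nabla u.
\]
By Fenchel's inequality the integrand is nonnegative, and it vanishes exactly where $w=-m\nabla H(\nabla u)$.
\end{proof}

\subsection{Decay for the Kolmogorov equation}

\begin{lemma}\label{decay}
Let $(u,m)$ solve \eqref{sys} in $\R^N$, with $\int m\le M$ and $\min u=u(0)=0$. Suppose that, for some $A\ge1$,
\[
|h|\le A\Lambda\ \text{ in }\R^N,\qquad h\ge\Lambda/A\ \text{ outside }B_A.
\]
Then $m\le c_1e^{-c_2|x|}$, where $c_1,c_2>0$ depend on $A$ but not on $\sigma$. Moreover $m\in W^{1,p}(\R^N)$ for $1<p<\infty$.
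\end{lemma}

\begin{proof}
Constants may now depend on $A$. Lemma \ref{grad} gives $|\nabla u|^\gamma\le C\Lambda$.

\smallskip
\noindent\textbf{Step 1: growth of $u$.} Fix $\delta>0$ with $2N\delta+C_0(2\delta)^\gamma<2^{-b}/A$. For $|x|\ge2A$ put $r=|x|/2$ and $\psi(y)=\delta\Lambda(x)^{1/\gamma}(r^2-|y-x|^2)/r$. In $B_r(x)$ we have
\[
-\Delta\psi+H(\nabla\psi)<2^{-b}\Lambda(x)/A\le h,
\]
and $\psi=0\le u$ on the boundary. By \eqref{touch}, $u\ge\psi$ in $B_r(x)$. At the center this reads
\[
u(x)\ge U(|x|),\qquad U(t):=\tfrac\delta2\,t\,(1+\sigma t)^{b/\gamma}.
\]

\noindent\textbf{Step 2: a Lyapunov function.} Let $\rho$ be the inverse of $U$ on $[0,\infty)$. Since $U'(t)\ge\frac\delta2(1+\sigma t)^{b/\gamma}$, we have $0<\rho'\le2/\delta$. Outside $B_{2A}$ we also have $\rho(u)\ge|x|$, and hence $\rho'(u)\le\frac2\delta\Lambda^{-1/\gamma}$ and $\rho'(u)|\nabla u|^2\le C\Lambda$. So we can fix $\kappa\in(0,1]$, independent of $\sigma$, such that
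\[
\Theta:=h-\kappa\rho'(u)|\nabla u|^2\ge\frac1{2A}\qquad\text{outside }B_{2A}.
\]
Inside $B_{2A}$, both $|\Theta|$ and $\rho(u)$ are at most $C$.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define $\phi_k$ by $\phi_k'(t)=e^{\kappa\rho(t)}\chi(t/k)$ and $\phi_k(t)=0$ for large $t$. Then $\phi_k''\le\kappa\rho'\phi_k'$, and $\phi_k(u)\in\cW$ has compact support by Step 1. With $B=\nabla H(\nabla u)$ we have $-\Delta u+B\cdot\nabla u=h+L(B)\ge h$. Testing the Kolmogorov equation with $\phi_k(u)$ gives
\[
0=\int m\big[\phi_k'(u)(h+L(B))-\phi_k''(u)|\nabla u|^2\big]\ge\int m\,\phi_k'(u)\,\Theta\ge\frac1{2A}\int_{|x|\ge2A}m\,\phi_k'(u)-C.
\]
Letting $k\to\infty$ we obtain $\int e^{\kappa|x|}m\le C$. Corollary \ref{local}(i) turns this into $m(x)\le C\Lambda(x)^{N/\gamma'}e^{-\kappa|x|}$, which gives the decay. Finally $m$ and $mB$ lie in every $L^p$, and $(1-\Delta)m=m+\di(mB)$. Hence $m\in W^{1,p}(\R^N)$.
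\end{proof}

\section{Truncation procedure and existence of approximate solutions}\label{trunc}

Let now $\sigma>0$. Let $V\ge0$ be locally H\"older continuous and $f$ locally Lipschitz, with
\begin{equation}\label{Vf}
C_0^{-1}\Lambda\le1+V\le C_0\Lambda,\qquad -C_0(1+m^\alpha)\le f(m)\le C_0.
\end{equation}
We denote by $\cK$ the convex set of pairs $(m,w)\in\cK_{1,M}$ with $\cI(m,w)+\int Vm<\infty$. It contains $(m,\nabla m)$ when $m$ is the multiple of $e^{-|x|}$ with mass $M$.

\subsection{The problem with a frozen coupling}

\begin{proposition}\label{ergodic}
Let $T\ge1$ and let $W$ be measurable, with $|W-V|\le T+V/2$. There are $\lambda\in\R$ and a solution $(u,\mu)$ of \eqref{sys} in $\R^N$ with $h=W-\lambda$ such that $|\lambda|\le CT$, $u$ attains its minimum, $\int\mu=M$ and $\int\Lambda\mu<\infty$.
\end{proposition}

\begin{proof}
Fix $p>N$ and $R\ge2$. Let $W_R$ be the periodic extension of $W$ from the cube $Q_R=(-R,R)^N$, and let $X$ be the space of $Q_R$-periodic $W^{2,p}_\loc$ functions vanishing at $0$. We solve
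\begin{equation}\label{cont}
-\Delta u+H(\nabla u)+\lambda=tW_R,\qquad (u,\lambda)\in X\times\R,
\end{equation}
by continuation in $t\in[0,1]$, starting from the solution $(0,-H(0))$ at $t=0$.

Let $(u,\lambda)$ be a solution and $B=\nabla H(\nabla u)$. The linearized operator
\[
X\times\R\ni(v,l)\longmapsto g=-\Delta v+B\cdot\nabla v+l\in L^p(Q_R)
\]
is a compact perturbation of an isomorphism. If $g\ge0$ and $l\le0$, then $v$ is a periodic supersolution, so $v=0$ by the strong maximum principle, and then $l=g=0$. It follows that the operator is injective, hence invertible, and that $g\ge0$ implies $l\ge0$. By the implicit function theorem, the set of $t$ for which \eqref{cont} is solvable is open.

The functional $g\mapsto l$ is positive, equals $1$ at $g=1$, and vanishes on all functions $-\Delta v+B\cdot\nabla v$. It is therefore represented by a probability density $\mu$ on $Q_R$ that solves $-\Delta\mu-\di(\mu B)=0$. Taking $v=u$ gives
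\begin{equation}\label{lamlow}
\lambda=\int_{Q_R}(L(B)+tW)\mu\ge-T+\frac t2\int_{Q_R}V\mu.
\end{equation}
For an upper bound, test \eqref{cont} with $\zeta^{\gamma'}$ for a fixed nonzero $0\le\zeta\in C_c^\infty(B_1)$. Young's inequality gives
\[
\lambda\int\zeta^{\gamma'}=\int\zeta^{\gamma'}\big(tW-H(\nabla u)\big)-\gamma'\zeta^{\gamma'/\gamma}\nabla\zeta\cdot\nabla u\le CT.
\]
So $|\lambda|\le CT$. Lemma \ref{grad} now bounds $\nabla u$, and hence $u$ in $X$, uniformly in $t$. Thus the set of $t$ is also closed, and we obtain $(u_R,\mu_R,\lambda_R)$ at $t=1$.

There is $R_1$, independent of $R$, such that $W-\lambda_R\ge1$ outside $B_{R_1}$. For $R>R_1$, \eqref{touch} with $\psi=0$ shows that $u_R$ attains its minimum in $\overline B_{R_1}$. Let $R\to\infty$ using Corollary \ref{local}(ii). The limit $u$ attains its minimum in $\overline B_{R_1}$. By \eqref{lamlow}, $\int_{Q_R}V\mu_R\le CT$, and $V$ is coercive, so the limit density has mass one and is integrable against $\Lambda$. Multiply it by $M$.
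\end{proof}

\subsection{The truncated energy}

For $T\ge1$, let $f^T(x,m)$ be the point of the interval $[-T-V(x)/2,\ T+V(x)/2]$ nearest to $f(m)$. Define
\[
F^T(x,m)=\int_0^mf^T(x,n)\,dn,\qquad \cE^T(m,w)=\cI(m,w)+\int Vm+F^T(x,m),\qquad e^T=\inf_\cK\cE^T.
\]

\begin{proposition}\label{approx}
The infimum $e^T$ is attained. For every minimizer $(m,w)$ there are $\lambda\in\R$ with $|\lambda|\le CT$ and $u\in\cW$ attaining its minimum such that $w=-m\nabla H(\nabla u)$ and $(u,m)$ solves \eqref{sys} with $h=V+f^T(x,m)-\lambda$.
\end{proposition}

\begin{proof}
Since $Vm+F^T(x,m)+Tm\ge Vm/2$, both $\cI(m_n,w_n)$ and $\int Vm_n$ are bounded along a minimizing sequence. Hence $w_n=m_n^{1/\gamma}z_n$ with $z_n$ bounded in $L^{\gamma'}$, and $w_n$ is bounded in $L^1$. The constraint reads
\[
m_n=G*m_n-\nabla G*w_n,
\]
where $G$ is the kernel of $(1-\Delta)^{-1}$. As $G,\nabla G\in L^1$ and $V$ is coercive, $(m_n)$ is precompact in $L^1$ by the Kolmogorov--Riesz criterion. Along a subsequence, $m_n\to m$ in $L^1$ and a.e., and $z_n\rightharpoonup z$ in $L^{\gamma'}$. Then $m_n^{1/\gamma}\to m^{1/\gamma}$ in $L^\gamma$, so $w_n\rightharpoonup w=m^{1/\gamma}z$ in $L^1$. The functional $\cI$ is convex and lower semicontinuous on $L^1\times L^1$, hence weakly lower semicontinuous. Fatou's lemma handles the remaining term, and $(m,w)$ is a minimizer.

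Let $(m,w)$ be any minimizer and $W(x)=V(x)+f^T(x,m(x))$. For $(\mu,\omega)\in\cK$, compare $(m,w)$ with $(1-t)(m,w)+t(\mu,\omega)$, divide by $t$ and let $t\downarrow0$. Convexity of $\cI$ and dominated convergence, with $|f^T|\le T+V/2$, give
\[
\cI(m,w)+\int Wm\le\cI(\mu,\omega)+\int W\mu.
\]
Take $(u,\mu,\lambda)$ from Proposition \ref{ergodic} and $\omega=-\mu\nabla H(\nabla u)$. Then $(\mu,\omega)\in\cK$, and the right-hand side equals $\lambda M$ by Lemma \ref{verif}. So $\cI(m,w)+\int(W-\lambda)m\le0$, and the same lemma yields $w=-m\nabla H(\nabla u)$.
\end{proof}

\section{Existence of ground states for $\eps>0$}

\subsection{Removing the truncation}

\begin{theorem}\label{unit}
Under \eqref{H0} and \eqref{Vf}, system \eqref{mfg} with $\eps=1$ has a classical solution $(u,m,\lambda)$ such that $(m,-m\nabla H(\nabla u))$ minimizes $\cE$ in $\cK_{1,M}$. The function $u$ attains its minimum, and, with $C$ independent of $\sigma$,
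\begin{equation}\label{bounds}
|\lambda|\le C,\qquad |f(m)|\le C+V/2.
\end{equation}
\end{theorem}

\begin{proof}
Let $(m,w)$ minimize $\cE^T$, and let $u,\lambda,h$ be given by Proposition \ref{approx}. By \eqref{weight} and \eqref{Vf}, $|h|\le C(T+V(x))$ in $B_2(x)$. Corollary \ref{local}(i) gives $m(x)\le C(T+V(x))^{N/\gamma'}$. Since $\alpha N/\gamma'<1$, there is $T_0\ge2$, independent of $\sigma$, such that for $T\ge T_0$
\begin{equation}\label{inactive}
\max_{0\le n\le m(x)}|f(n)|\le C\,(T+V(x))^{\alpha N/\gamma'}\le\frac{T+V(x)}2\qquad\text{for all }x.
\end{equation}
Thus $f^T(x,m)=f(m)$, and
\begin{equation}\label{same}
\cE^S(m,w)=\cE(m,w)=e^T\qquad\text{for all }S\ge T/2.
\end{equation}
In particular $e^S\le e^T$ whenever $T\ge T_0$ and $S\ge T/2$. So $T\mapsto e^T$ is constant on $[T_0,\infty)$.

For $T\ge C_0$ the truncation acts only from below, so $F^T$ decreases to $F$. By monotone convergence, every $(\mu,\omega)\in\cK$ satisfies
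\[
\cE(\mu,\omega)=\lim_{T\to\infty}\cE^T(\mu,\omega)\ge e^{T_0}.
\]
Now take $T=T_0$. By \eqref{same}, $(m,w)$ minimizes $\cE$, and \eqref{bounds} follows from \eqref{inactive} and Proposition~\ref{approx}.

By \eqref{kolm}, $m$ is positive and locally H\"older continuous, so $u\in C^2$ by Schauder theory. Moreover $V/2-C\le h\le C\Lambda$, and $V$ is coercive. After moving the origin to a minimum point of $u$, which changes $\Lambda$ by a bounded factor, we can apply Lemma \ref{decay} with some $A$ depending on $\sigma$. It gives $m\in W^{1,p}(\R^N)$.
\end{proof}

\begin{remark}\label{every}
If $H$ is strictly convex, \emph{every} classical solution associated with a minimizer of $\cE$ has the properties in Theorem \ref{unit}. Indeed, its density is bounded, so the pair $(m,w)$ minimizes $\cE^T$ for $T=2^kT_0$ with $k$ large. Applying \eqref{same} $k$ times, we see that it minimizes $\cE^{T_0}$. Since $m>0$ and $\nabla H$ is injective, $w$ determines $\nabla u$. Hence $\lambda$, and $u$ up to a constant, are those of Proposition \ref{approx}.
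\end{remark}

\subsection{The rescaled problem}\label{rescaling}

We return to the data of the Introduction. With $\ell,s$ as in \eqref{scales}, so that $\eps/\ell=s^{-1/\gamma'}$, put
\[
\tilde m(y)=\ell^Nm(\ell y),\quad \tilde w(y)=s^{1/\gamma'}\ell^Nw(\ell y),\quad \tilde u(y)=s^{1/\gamma}\ell^{-1}u(\ell y),\quad \tilde\lambda=s\lambda.
\]
This maps $\cK_{\eps,M}$ onto $\cK_{1,M}$. It transforms \eqref{mfg} into the system with viscosity one and data
\[
H_\eps(p)=sH(s^{-1/\gamma}p),\qquad f_\eps(m)=sf(\ell^{-N}m),\qquad V_\eps(y)=sV(\ell y).
\]
The energy $\cE_\eps$ of these data satisfies $\cE_\eps(\tilde m,\tilde w)=s\,\cE(m,w)$. Write $H_0(p)=C_H|p|^\gamma$, and let $L_\eps$ be the Legendre transform of $H_\eps$. Then \eqref{H} and \eqref{f} give
\begin{equation}\label{close}
0\le H_0-H_\eps\le Ks,\qquad 0\le L_\eps(q)-C_L|q|^{\gamma'}\le Ks,\qquad |f_\eps(m)+C_fm^\alpha|\le Ks.
\end{equation}
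By \eqref{V}, $V_\eps\ge0$ and $c|\sigma y|^b-Cs\le V_\eps(y)\le C|\sigma y|^b+Cs$, where $\sigma=s^{1/b}\ell$. Consequently, for any $\eps_0>0$, the rescaled data satisfy \eqref{H0} and \eqref{Vf} for this $\sigma$, with a single constant $C_0$ for all $\eps\le\eps_0$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Theorem \ref{unit} to $(H_\eps,f_\eps,V_\eps)$ and scale back.
\end{proof}

\begin{remark}\label{general}
Theorem \ref{thm1} remains true if \eqref{H} and the bound on $f$ in \eqref{f} are relaxed to
\[
C^{-1}|p|^\gamma-C\le H(p)\le C(1+|p|^\gamma),\qquad |f(m)|\le C(1+m^\alpha).
\]
Subtracting a constant from $H$, which only shifts $\lambda$ and $\cE$, we recover \eqref{H0}. The bound $f\le C_0$ was used only to show that $\cE^T\to\cE$ on $\cK$. But Theorem \ref{unit} for the coupling $-m^\alpha$ implies that $m\in L^{1+\alpha}$ for all $(m,w)\in\cK$, so dominated convergence applies instead.
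\end{remark}

\section{Vanishing viscosity and concentration}

From now on $\eps\le1$, and constants do not depend on $\eps$. We write $\Lambda_\eps$ for the weight with $\sigma=s^{1/b}\ell$, so that $\Lambda_\eps\to1$ locally uniformly. By Remark \ref{every}, the conclusions of Theorem \ref{unit} hold for the rescaled solutions $(\tilde u_\eps,\tilde m_\eps,\bar\lambda_\eps)$. The functions $\bar u_\eps,\bar m_\eps$ in \eqref{bar} are obtained from them by moving the origin to the minimum point $y_\eps=x_\eps/\ell$ of $\tilde u_\eps$. They solve \eqref{sys} with Hamiltonian $H_\eps$ and right-hand side
\[
h_\eps=\bar V_\eps+f_\eps(\bar m_\eps)-\bar\lambda_\eps,\qquad \bar V_\eps=V_\eps(y_\eps+\cdot),
\]
and $\min\bar u_\eps=\bar u_\eps(0)=0$.

\subsection{Convergence to a limit profile}

\begin{lemma}\label{apriori}
We have
\begin{equation}\label{upper}
\limsup_{\eps\to0}\Big(\bar\lambda_\eps M+\frac{\alpha C_f}{1+\alpha}\int\bar m_\eps^{1+\alpha}\Big)\le e_0<0.
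\end{equation}
Moreover, for small $\eps$,
\begin{equation}\label{unif}
-C\le\bar\lambda_\eps\le-c,\qquad \bar m_\eps(0)\ge c,\qquad c\Lambda_\eps\le1+\bar V_\eps\le C\Lambda_\eps,\qquad |h_\eps|\le C\Lambda_\eps.
\end{equation}
\end{lemma}

\begin{proof}
The equality case of Lemma \ref{verif}, together with \eqref{close}, gives
\[
\min\cE_\eps=\bar\lambda_\eps M+\int\big(F_\eps(\bar m_\eps)-f_\eps(\bar m_\eps)\bar m_\eps\big)=\bar\lambda_\eps M+\frac{\alpha C_f}{1+\alpha}\int\bar m_\eps^{1+\alpha}+O(s),
\]
where $F_\eps(m)=\int_0^mf_\eps$. For each competitor in \eqref{e0}, \eqref{close} and \eqref{V} give
\[
\cE_\eps(m,w)\le\cE_0(m,w)+Cs\int(1+|y|^b)m.
\]
This proves the first inequality in \eqref{upper}. For the second, let $m$ be the multiple of $e^{-\tau|y|}$ with mass $M$. Then $\cE_0(m,\nabla m)=C_LM\tau^{\gamma'}-c\tau^{\alpha N}$, which is negative for small $\tau$.

The bounds on $\bar\lambda_\eps$ follow from \eqref{bounds} and \eqref{upper}. At the minimum point of $\bar u_\eps$ the equation gives $h_\eps(0)\le0$, that is,
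\[
V_\eps(y_\eps)+f_\eps(\bar m_\eps(0))\le\bar\lambda_\eps\le-c.
\]
The left-hand side is at least $-C_f\bar m_\eps(0)^\alpha-Ks$, so $\bar m_\eps(0)\ge c$. By \eqref{bounds} it is also at least $V_\eps(y_\eps)/2-C$, so $\Lambda_\eps(y_\eps)\le C$. By \eqref{weight}, $\Lambda_\eps(y_\eps+\cdot)$ is then comparable to $\Lambda_\eps$. The last two bounds follow from \eqref{Vf} and \eqref{bounds}.
\end{proof}

By \eqref{close}, \eqref{unif} and Corollary \ref{local}(ii), we may pass to a subsequence along which
\[
\bar\lambda_\eps\to\bar\lambda<0,\qquad \bar u_\eps\to\bar u\ \text{ in }C^1_\loc,\qquad \bar m_\eps\to\bar m\ \text{ in }C_\loc,\qquad \bar V_\eps\to g\ \text{ weakly-$*$ in }L^\infty_\loc.
\]
Here $0\le g\le C$. The pair $(\bar u,\bar m)$ solves \eqref{sys} with Hamiltonian $H_0$ and the bounded right-hand side
\[
h=g-C_f\bar m^\alpha-\bar\lambda.
\]
Since $\bar m(0)>0$, the density $\bar m$ is positive, and its mass $a$ lies in $(0,M]$ by Fatou's lemma.

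Lemma \ref{grad} shows that $\bar u$ is Lipschitz. Corollary \ref{local}(i) gives $\bar m(y)\le C\int_{B_1(y)}\bar m\to0$ as $|y|\to\infty$, so $h\ge|\bar\lambda|/2$ outside a ball. Lemma \ref{decay} with $\sigma=0$ then yields
\begin{equation}\label{limdecay}
0<\bar m\le c_1e^{-c_2|y|},\qquad \bar m\in W^{1,p}(\R^N)\quad\text{for }1<p<\infty.
\end{equation}

\subsection{Conservation of mass and potential-free ground states}

\begin{theorem}\label{mass}
Let $\bar w=-\bar m\nabla H_0(\nabla\bar u)$. Then $a=M$, $g=0$ a.e., and $\cE_0(\bar m,\bar w)=e_0$.
\end{theorem}

\begin{proof}
Put $P=C_f\int\bar m^{1+\alpha}>0$ and $t=M/a$. Lemma \ref{verif} with $\sigma=0$ gives
\[
\int C_L\frac{|\bar w|^{\gamma'}}{\bar m^{\gamma'-1}}=\bar\lambda a+P-\int g\bar m.
\]
By \eqref{limdecay}, $(t\bar m,t\bar w)$ is a competitor in \eqref{e0}. Using \eqref{upper} and Fatou's lemma for the first inequality, we obtain
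\[
\bar\lambda M+\frac{\alpha}{1+\alpha}P\ \le\ e_0\ \le\ \cE_0(t\bar m,t\bar w)\ =\ \bar\lambda M+\Big(t-\frac{t^{1+\alpha}}{1+\alpha}\Big)P-t\int g\bar m.
\]
Young's inequality says that $t-\frac{t^{1+\alpha}}{1+\alpha}\le\frac\alpha{1+\alpha}$, with equality only at $t=1$. Since $g\ge0$ and $\bar m>0$, we conclude that $t=1$, that $g=0$, and that equality holds throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $g=0$, the limit solves \eqref{limit}, and $\bar u\in C^2$ by Schauder theory. Only the convergence of $\bar m_\eps$ in $L^p$ remains to be proved.

Pointwise convergence and equality of the masses give $\bar m_\eps\to\bar m$ in $L^1$. So for each $\eta>0$ there is $A$ such that $\int_{|y|>A-1}\bar m_\eps\le\eta$ for small $\eps$. Corollary \ref{local}(i) gives $\bar m_\eps\le C\eta\Lambda_\eps^{N/\gamma'}$ outside $B_A$. There, by \eqref{close} and \eqref{unif},
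\[
h_\eps\ge\bar V_\eps-\bar\lambda_\eps-Ks-C\eta^\alpha\Lambda_\eps^{\alpha N/\gamma'}\ge(c-C\eta^\alpha)\Lambda_\eps.
\]
Fix $\eta$ with $C\eta^\alpha\le c/2$. After enlarging $A$, Lemma \ref{decay} applies uniformly in $\eps$, and so
\begin{equation}\label{unifdecay}
\bar m_\eps(y)\le c_1e^{-c_2|y|}\qquad\text{for all small }\eps.
\end{equation}
Together with locally uniform convergence, this gives convergence in $L^p$ for $1\le p\le\infty$.
\end{proof}

\subsection{Location of the concentration point}

\begin{proof}[Proof of Theorem \ref{thm2}]
The first assertion follows from \eqref{unifdecay}, because $\int_{|x-x_\eps|>R\ell}m_\eps=\int_{|y|>R}\bar m_\eps$.

Translating the minimizer changes only the potential term of $\cE$. Therefore
\begin{equation}\label{translate}
\int V(x_\eps+\ell y)\,\bar m_\eps(y)\,dy\le\int V(z+\ell y)\,\bar m_\eps(y)\,dy\qquad\text{for all }z\in\R^N.
\end{equation}
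By \eqref{V} and \eqref{unifdecay}, the right-hand side tends to $MV(z)$. Since $\bar m_\eps\ge c$ on $B_1$ for small $\eps$ and $V$ is coercive, $x_\eps$ is bounded. Along a subsequence $x_\eps\to\bar x$, and the left-hand side tends to $MV(\bar x)$. Hence $V(\bar x)\le V(z)$ for all $z$.

Under \eqref{poly} we thus have $\bar x=z_i$ for some $i$. Take $z=z_j$ in \eqref{translate}. Use $\bar m_\eps\ge c$ on $B_1$ on the left and \eqref{unifdecay} on the right. For small $\eps$ this gives
\[
c\,\ell^{b_i}\int_{B_1}\Big|y+\frac{x_\eps-z_i}{\ell}\Big|^{b_i}dy\le C\ell^{b_j}.
\]
The integral is bounded below by a positive constant, whatever the shift. Letting $\ell\to0$, we obtain $b_j\le b_i$ for every $j$.
\end{proof}

\end{document}
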